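\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,paralist}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{{\cal M}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Rm}{{\mathrm{Rm}}}
\newcommand{\Ric}{{\mathrm{Ric}}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\fl}{\omega_{\mathrm{flat}}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}

\title{\bf The times at which a limit of Ricci flows is complete}
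\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\parskip=8pt

\begin{abstract}
Hamilton's compactness theorem remains valid when the curvature bound is allowed to depend on the distance from the base point, and the limit flow is then complete at time zero. Topping showed that the limit can become incomplete later. We show that in every dimension $n\geq3$ it can be incomplete at all times other than zero, past as well as future, even when the approximating manifolds are closed. More generally, the set of complete times can be any closed interval containing zero when $n=3$, and any closed set containing zero when $n\geq4$.
\end{abstract}

\section{Introduction}

\subsection{Compactness under local curvature bounds}

Fix $-\infty<a<0<b<\infty$. Pointed Ricci flows $(\m_i,g_i(t),p_i)$, $t\in(a,b)$, converge to $(\m,g(t),p)$ in the Hamilton-Cheeger-Gromov sense if there are embeddings $\phi_i$ into $\m_i$, defined on an exhaustion of $\m$ and sending $p$ to $p_i$, for which $\phi_i^*g_i(t)\to g(t)$ smoothly locally on $\m\times(a,b)$. Hamilton's compactness theorem \cite{Ham} is often needed in the following form; see \cite[Theorem 1.2]{Top}.

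\begin{thm}[Compactness under local bounds]\label{cpt}
Let $(\m_i,g_i(t),p_i)$, $t\in(a,b)$, be complete pointed Ricci flows of dimension $n$ such that
\begin{compactenum}[(i)]
\item for each $r>0$, $|\Rm(g_i(t))|$ is bounded on $B_{g_i(0)}(p_i,r)$, uniformly in $i$ and $t$;
\item $\inf_i\inj(\m_i,g_i(0),p_i)>0$.
\end{compactenum}
Then a subsequence converges to a Ricci flow $(\m,g(t),p)$, $t\in(a,b)$, with $g(0)$ complete.
\end{thm}

Along a given subsequence, a limit that is complete at time $0$ is unique up to isometry. We study its set of \emph{complete times},
$$S:=\{t\in(a,b)\ :\ (\m,g(t))\text{ is complete}\}.$$
It used to be asserted that $S=(a,b)$; see \cite[Appendix E]{KL}. Topping \cite{Top} disproved this with a two-dimensional example in which a cusp persists for a while and then contracts as in \cite{revcusp}. His limit is complete on an initial interval of time and incomplete afterwards. This leaves the possibility that completeness at least propagates \emph{backwards} in time, which is the direction used in blow-up arguments. We will see that it does so only on surfaces.

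\subsection{Escaping to infinity - the ideas behind the examples}

To pass from an incomplete limit to a complete one, the approximating flows must push some points infinitely far from the base point in finite time, while remaining smooth. We use two ways of doing this.

The first is K\"ahler. A rational curve $E$ with one end in a cusp can lose area at a constant rate, and disappear down that cusp at a time $\be$. If $E$ itself starts at the end of a second cusp, which contracts at a time $\al<\be$, then $E$ is at finite distance precisely for $t\in(\al,\be)$. We use one such curve for each component of $(a,b)\setminus S$.

In dimension three we need another mechanism. A cigar-shaped cap on a tube of radius $\la$ travels along the tube at speed $2/\la$, so it passes through a cusp of finite area in finite time. On a surface this would carry away the base point as well. We therefore take a family of capped tubes, indexed by $z\in S^1$, in which only the tube at $z=0$ is such a cusp. The tip of that tube escapes while the base point stays behind. To keep different tubes almost independent, we make the length of the $z$-circle grow much faster than the curvature of the cap. A second cap, arriving from infinity at a time of our choice, then destroys completeness again.

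\subsection{Precise statements}

Our examples will also have locally bounded curvature when viewed from each time slice:
\begin{compactenum}[(i)]
\setcounter{enumi}{2}
\item \emph{for each $r>0$, $|\Rm(g_i(t))|$ is bounded on $B_{g_i(t)}(p_i,r)$, uniformly in $i$ and $t$.}
\end{compactenum}

\begin{thm}[Main Theorem]\label{main}
Let $n\geq3$, and let $S$ be a relatively closed subset of $(a,b)$ containing $0$. If $n=3$, suppose that $S$ is an interval, possibly a single point. Then there is a sequence of pointed Ricci flows on closed $n$-manifolds, satisfying (i), (ii) and (iii), whose limit in Theorem \ref{cpt} is complete at time $t$ if and only if $t\in S$.

For $n=3$ the manifolds can be taken to be $S^2\times S^1$, and for $n=4$ the flows can be taken to be K\"ahler.
\end{thm}

In particular, the completeness assertion of Theorem \ref{cpt} cannot be improved at all:

\begin{cor}\label{cor}
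In every dimension $n\geq3$, Theorem \ref{cpt} applies to a sequence of closed Ricci flows whose limit is incomplete for every $t\neq0$.
\end{cor}

\begin{rmk}
Later work in the direction of \cite{Top} includes \cite{GTburst}, on bursts of unbounded curvature, and \cite{Pea}, which shows that no worldline of a complete $(2+1)$-dimensional Ricci flow spacetime can end early. Our K\"ahler construction draws on the theory of flows from singular currents \cite{ST,GZ,DL}, from which we adapt the barriers and the second order estimate. That divisorial singularities turn into cusps is the theme of \cite{DGL}. In dimension three we borrow Brendle's idea \cite{Br1,Br2} of controlling an approximate Killing field by the estimate of Anderson and Chow \cite{AC}. We need a weighted form of that estimate, which we obtain from a Li-Yau type quantity related to one used by Bamler and Zhang \cite{BZ}.
\end{rmk}

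Section \ref{restr} explains to what extent Theorem \ref{main} is optimal. We prove the theorem for $n\geq4$ in Section \ref{four} and for $n=3$ in Section \ref{three}. These two sections are independent of each other. Standard evolution equations are collected in Appendix \ref{app}.

\subsection{Sets of times that can and cannot occur}\label{restr}

\begin{lemma}\label{crit}
Suppose the sequence in Theorem \ref{cpt} converges. Then $t\in S$ if and only if for each $r$ there is $r'$ with $B_{g_i(t)}(p_i,r)\subset B_{g_i(0)}(p_i,r')$ for all large $i$.
\end{lemma}

\begin{proof}
If $g(t)$ is complete, then for large $i$ the ball $B_{g_i(t)}(p_i,r)$ lies in the image under $\phi_i$ of the compact set $\overline B_{g(t)}(p,2r)$. This gives the inclusion. Conversely, the inclusion and the same observation at time $0$ show that $B_{g(t)}(p,r)$ lies in the compact set $\overline B_{g(0)}(p,2r')$.
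\end{proof}

\begin{thm}\label{class}
The following hold for the sets $S$ arising from Theorem \ref{cpt}.
\begin{compactenum}
\item If $n=2$, they are exactly $(a,b)$ and the intervals $(a,\tau]$ with $\tau\in[0,b)$.
\item If $n\geq4$, those arising from sequences that also satisfy (iii) are exactly the relatively closed sets containing $0$.
\end{compactenum}
\end{thm}

\begin{proof}
Part 1 is a combination of known results. Chen's estimate \cite{Chen} bounds the Gauss curvature of $g_i(t)$, and hence of $g(t)$, below by $-\frac1{2(t-a)}$. Thus $g(t)/(t-a)$ is nonincreasing, and $S$ is an initial interval. Suppose $\tau=\sup S\in(0,b)$. By \cite{GT,uniq}, $g(t)$ agrees on $[0,\tau)$ with a complete flow that exists forever or until its area tends to zero. The area of $g(t)$ does not tend to zero as $t\uparrow\tau$, so $\tau\in S$. Every set listed is obtained by restricting and rescaling the example of \cite{Top}.

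For Part 2, by Theorem \ref{main} we need only show that (iii) makes $S$ closed. By (iii), the length of a path from $p_i$ changes at a bounded exponential rate for as long as it is less than $2r$. Hence $B_{g_i(t)}(p_i,r)\subset B_{g_i(t')}(p_i,2r)$ whenever $|t-t'|$ is small in terms of $r$. By Lemma \ref{crit}, the complement of $S$ is open.
\end{proof}

Thus the range of dimensions in Corollary \ref{cor} is sharp. We do not know whether $S$ can be disconnected when $n=3$, or whether it can fail to be closed when (iii) is dropped. Also, unlike \cite{Top}, we work only on bounded time intervals.

\section{Construction of the examples for $n\geq4$}\label{four}

By taking products with flat tori we may assume that $n=4$. A static flat torus handles $S=(a,b)$. Otherwise, rescale and translate time so that $(a,b)$ becomes $(1,2)$, and list the components of $(1,2)\setminus S$, with repetitions if necessary, as $(\al_j,\be_j)$ for $j\in\Z[i]$.

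We solve $\partial_t\om=-\Ric(\om)$; twice the associated metric is then a Ricci flow, with heat operator $\Box=\partial_t-\tr_\om\ddb$. Constants $c,C>0$ are independent of $k$.

\subsection{The underlying complex surfaces}

Let $\T=\C/\Z[i]$, and give $\C\times\T$ coordinates $(x,w)$ and the flat form $\fl$. For each $j\in\Z[i]$, blow up $(j,0)$, and then blow up the point where the exceptional curve meets the strict transform of $\{x=j\}$. Call the result $X$. Let $E_j$ be the second exceptional curve, $F_j$ the strict transform of the first, and $D$ that of $\{w=0\}$. The letter $Y$ will range over all these curves. They have simple normal crossings, with
$$F_j^2=-2,\qquad E_j^2=-1,\qquad D\cdot F_j=F_j\cdot E_j=1,\qquad D\cdot E_j=0,$$
and $K=\sum_j(F_j+2E_j)$ is a canonical divisor. Our closed manifolds are $X_k:=X/k\Z[i]$, and we identify objects on $X_k$ with their lifts to $X$. Fix a K\"ahler form $\om_X$ on $X_1$.

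Take a smooth $m:\T\to[0,e^{-3}]$ equal to $|w|^2$ near $0$ and positive elsewhere. There is $C_0$ with $\ddb\log(m+\ep)\geq-C_0\fl$ for all $\ep>0$. Let $\chi_j$ be translates of one cutoff function, equal to $1$ where $|x-j|,|w|\leq\frac18$ and supported where $|x-j|,|w|<\frac14$. Define functions $\ell_Y$ by
\begin{gather*}
\ell_{F_j}+\ell_{E_j}=\chi_j\log(|x-j|^2+|w|^2),\qquad
\ell_{F_j}+2\ell_{E_j}=\chi_j\log(|x-j|^2+|w|^4),\\
\textstyle\sum_Y\ell_Y=\log m .
\end{gather*}
Then $e^{\ell_Y}$ is the squared norm of a defining section of $Y$ in a smooth Hermitian metric. The form $\sigma_Y:=e^{\ell_Y}i\partial\ell_Y\wedge\bar\partial\ell_Y$ is smooth, semipositive, of rank at most one, and positive in the normal direction along $Y$.

For a real divisor $Z=\sum z_YY$, put $\ell_Z=\sum z_Y\ell_Y$. Let $\theta(Z)$ be the smooth form that equals $A\fl-\ddb\ell_Z$ away from the curves. We can fix $A$ so large that whenever all $|z_Y|\leq100$,
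\begin{equation}\label{pos}
Z\cdot F_j,\ Z\cdot E_j\geq\eta>0\ \text{ for all }j
\quad\Longrightarrow\quad
\theta(Z)\geq c(\eta)\om_X+(C_0+1)\fl .
\end{equation}
Indeed,
$$-\ell_Z=-z_D\log m+\sum_j\big[(Z\cdot F_j)(\ell_{F_j}+\ell_{E_j})+(Z\cdot E_j)(\ell_{F_j}+2\ell_{E_j})\big].$$
Where $\chi_j=1$, the terms in brackets contribute pull-backs of Fubini-Study forms by $[x-j:w]$ and $[x-j:w^2]$, and these maps together with $(x,w)$ form an immersion. All other contributions are bounded by multiples of $\fl$.

\subsection{Definition of the approximating flows}

When working on $X_k$, we retain the values $\al_j,\be_j$ on a fundamental square centred at $0$ and extend them periodically. Set
\begin{align*}
Z_t&=-\sum_j\big[\be_j(F_j+E_j)+(4-t)(F_j+2E_j)\big]=Z_0+tK,\\
N&=8D+\sum_j\Big[\Big(4-\frac{\be_j-\al_j}4\Big)F_j+\al_jE_j\Big]=:\sum_Y\nu_YY .
\end{align*}
Then $Z_t\cdot F_j=\be_j$ and $Z_t\cdot E_j=4-t$, so $\theta_t:=\theta(Z_t)\geq c\om_X$ for $t\in[0,3]$. Also
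\begin{equation}\label{degN}
(Z_0-N)\cdot F_j=\tfrac12(\be_j-\al_j)>0,\qquad (Z_0-N)\cdot E_j=\al_j+\tfrac14(\be_j-\al_j)\geq1 .
\end{equation}
Let $\Gamma$ be smooth and convex, with $\Gamma(y)=\max(y,0)$ for $|y|\geq1$. For $k\geq3$ define
$$H_k=-\log(m+e^{-k})\geq2,\qquad \vph_k(0)=\Gamma(\ell_N+k)-k-\log H_k .$$
The form $\om_k(0)=\theta_0+\ddb\vph_k(0)$ is at least
$$(1-\Gamma')\theta_0+\Gamma'\theta(Z_0-N)-C_0\fl+i\partial\log H_k\wedge\bar\partial\log H_k.$$
By \eqref{pos} and \eqref{degN} it is K\"ahler, and
\begin{equation}\label{init}
\om_k(0)\geq c(1-\Gamma')\om_X+\fl+i\partial\log H_k\wedge\bar\partial\log H_k .
\end{equation}
On a closed manifold, the K\"ahler-Ricci flow exists for as long as its cohomology class is K\"ahler \cite{TZ}. We therefore obtain flows $\om_k(t)=\theta_t+\ddb\vph_k(t)$ for $t\in[0,3]$, where
$$\dot\vph_k=\log(\om_k^2/\Omega),\qquad \Omega:=e^{-\ell_K}\fl^2 .$$
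Here $\Omega$ is a smooth positive volume form on $X_1$. The maximum principle gives $\vph_k\leq C$. Since $x$ and $w$ locally solve the heat equation, \eqref{init} and \eqref{A1} also give
\begin{equation}\label{schwarz}
\tr_{\om_k}\fl\leq2 .
\end{equation}

\subsection{Extraction of a limit}

For $t\in[1,2]$, define
$$\m=X\setminus\bigcup_Y Y,\qquad
U_t=X\setminus\Big(D\cup\bigcup_jF_j\cup\bigcup_{j:\,t\notin(\al_j,\be_j)}E_j\Big).$$
For $t\in(1,2)$, we have $U_t=\m$ precisely when $t\in S$.

\begin{lemma}\label{limit}
Let $t_0\in[1,2]$ and $y\in U_{t_0}$. On some space-time neighbourhood of $(y,t_0)$, and for large $k$, the functions $\vph_k$ are uniformly bounded in every $C^l$, and $\om_k\geq c\om_X$.
\end{lemma}

\begin{proof}
We first bound $\vph_k$ from below. For small $\eta>0$, let
$$\mu=(8-t_0+\eta)D+\sum_j(10F_j+9E_j).$$
If $y\in E_j$, so that $\al_j<t_0<\be_j$, replace that one summand (and its $k\Z[i]$-translates) by $(4-t_0-\eta)F_j$. Then $y$ is outside the support of $\mu$. The degrees of $Z_{t_0}-\mu$ on $(F_j,E_j)$ are $(3+\be_j+t_0-\eta,\,3-t_0)$ for an unchanged summand, and $(\be_j-t_0-3\eta,\,\eta)$ for a replaced one. So we can fix $\eta$ and $c_1\in(0,1)$ such that, for all $t_1$ near $t_0$, all these degrees of $Z_{t_1}-\mu$ are at least $c_1$, and all coefficients of $\mu-N$ are at least $c_1-t_1$.

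Let $N'=N+\frac{c_1}4\big(D+\sum_j(2F_j+E_j)\big)$. By \eqref{degN}, the degrees of $Z_0-N'$ are at least $c_1/2$. Moreover $\vph_k(0)\geq\ell_N-\log(-\log m)\geq\ell_{N'}-C$. Let $\mu(t)$, $t\in[0,t_1]$, interpolate linearly from $N'$ to $\mu$. Its coefficients have slope at least $\kappa-1$, for a fixed $\kappa\in(0,1)$, and $\theta(Z_t-\mu(t))\geq c\om_X$ by \eqref{pos}. For small fixed $\de>0$, consider
$$\psi=\ell_{\mu(t)}+\de\sum_Y(e^{\kappa\ell_Y}-1)-C'(1+t).$$
On $\m$ we have $\theta_t+\ddb\psi\geq c\big(\om_X+\sum_Ye^{(\kappa-1)\ell_Y}\sigma_Y\big)$. Because the crossings are normal, for large $C'$ we get
$$\log\frac{(\theta_t+\ddb\psi)^2}\Omega\geq(\kappa-1)\sum_Y\ell_Y-C>\dot\psi ,\qquad \psi(0)<\vph_k(0).$$
For $t<t_1$, $\psi$ tends to $-\infty$ along every $Y$. The maximum principle gives $\vph_k\geq\psi$, and hence
$$\ell_\mu-C\leq\vph_k(t)\leq C\qquad\text{for all $t$ in an interval $[t_-,t_+]$ with $t_-<t_0<t_+$}.$$
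The lower bound for scalar curvature says that $\ddot\vph_k\leq2/t$. So $\dot\vph_k$ is also bounded near $(y,t_0)$.

Next, on $[t_-,t_+]$ put $\tau=\tr_{\om_k}\om_X$ and
$$G=(t-t_-)\log\tr_{\om_X}\om_k-B(\vph_k-\ell_\mu).$$
We have the standard inequality $\Box\log\tr_{\om_X}\om_k\leq C\tau$, as well as
$$\Box(\vph_k-\ell_\mu)\geq\dot\vph_k-2+c\tau,\qquad
\log\tr_{\om_X}\om_k=\log\tau+\dot\vph_k+O(1).$$
For $B$ large, at a maximum of $G$ with $t>t_-$ these give $(B-1)\dot\vph_k+\tau\leq\log\tau+C$. Since $\dot\vph_k\geq-2\log\tau-C$, first $\tau$ and then $\dot\vph_k$ are bounded above at that point. Therefore $G\leq C$, and $\om_k$ is uniformly equivalent to $\om_X$ near $(y,t_0)$. Such an equivalence implies interior bounds for all derivatives of a K\"ahler-Ricci flow \cite{SW}, and elliptic estimates then bound the derivatives of $\vph_k$.
\end{proof}

After passing to a subsequence, $\vph_k\to\vph_\infty$ and $\om_k\to\om_\infty$ smoothly locally on the union of these neighbourhoods. Fix $p\in\m$.

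\subsection{Completeness of the slices, and a proof of Theorem \ref{main} for $n\geq4$}

We detect completeness through the potential, rather than by estimating the metric.

\begin{lemma}\label{dist}
Let $t_0\in[1,2]$, and let $d$ be the distance from $p$ in $(U_{t_0},\om_\infty(t_0))$. Then $\vph_\infty(t_0)\geq-Ce^{Cd}$.
\end{lemma}

\begin{proof}
Solve $\Box H=0$ on $X_k$ with $H(0)=H_k$. By \eqref{init} and \eqref{A1}, $|\nabla H|\leq CH$ for all time. By \eqref{schwarz}, $-\log m+Ct$ is a supersolution, so $H(p,t)\leq C$.

We claim that $-\vph_k(0)\leq CH_k$ and $-\dot\vph_k(0)\leq CH_k$. Note that $H_k\geq\min(-\log m,k)-1$. The first bound follows from $\ell_N\geq8\log m-C$. Where $\ell_N\leq-k-1$, the second follows from $\om_k(0)\geq c\om_X$. Elsewhere we have $-\log m\leq C-\ell_N\leq k+C$, and \eqref{init} gives $\dot\vph_k(0)\geq\ell_K\geq2\log m-C$. This proves the claim. Since
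$$\Box\big[(t-t_0)\dot\vph_k-\vph_k-2t\big]=-\tr_{\om_k}\theta_{t_0}\leq0,$$
the maximum principle yields $-\vph_k(t_0)\leq CH(t_0)$. Now integrate the bound for $\nabla\log H$ along a path from $p$ in $U_{t_0}$, and let $k\to\infty$.
\end{proof}

\begin{lemma}\label{poles}
For $t\in[1,2]$, the function $\vph_\infty(t)$ tends to $-\infty$ at every point of $X\setminus U_t$.
\end{lemma}

\begin{proof}
Fix $Y$, put $\ell=\log(e^{\ell_Y}+e^{-k/8})$, and take a constant $C_1\geq\ell+1$. For $t\leq\min(\nu_Y,3)$ let
$$\psi=(\nu_Y-t)\ell-\log(C_1-\ell)+C'(1+t).$$
We have $\max(\ell_N,-k)\leq\nu_Y\ell+C$ and $H_k\geq c(C_1-\ell)$, so $\vph_k(0)<\psi(0)$ for large $C'$. Also $\theta_t+\ddb\psi\leq C(\om_X+e^{-\ell}\sigma_Y)$. As $\sigma_Y$ has rank at most one, at a first contact point we would have $\dot\vph_k\leq C-\ell<\dot\psi$, which is impossible. Letting $k\to\infty$,
\begin{equation}\label{upper}
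\vph_\infty(t)\leq(\nu_Y-t)\ell_Y-\log(C_1-\ell_Y)+C\qquad\text{if }t\leq\nu_Y .
\end{equation}
This deals with $D$, with $F_j$, and with $E_j$ when $t\leq\al_j$.

Suppose that $t\geq\be_j$, and translate so that $j=0$. For fixed small $w\neq0$, the function
$$\vph_\infty(t)+A|x|^2+\be_j\log(|x|^2+|w|^2)+(4-t)\log(|x|^2+|w|^4)$$
is subharmonic on $\{|x|\leq\frac18\}$. Bound it on the boundary circle by \eqref{upper} with $Y=D$. The maximum principle then gives, on the whole disc,
$$\vph_\infty(t)\leq\big[(8-t)-\be_j-2(4-t)\big]\log|w|^2-\log(-\log|w|)+C .$$
The bracket equals $t-\be_j\geq0$, and $w$ vanishes on $E_j$.
\end{proof}

By \eqref{schwarz} and Lemmas \ref{dist} and \ref{poles}, bounded subsets of $(U_t,\om_\infty(t))$ are relatively compact. So this manifold is complete for every $t\in[1,2]$.

Consequently, given $t$ and $r$, the $\om_k(t')$-balls of radius $r$ about $p$ lie in one compact subset of $U_t$, for all large $k$ and all $t'$ near $t$. Lemma \ref{limit} and compactness of $[1,2]$ now give (iii). At the time corresponding to $0$ we have $U_t=\m$, so they also give (i) and (ii), and the limit in Theorem \ref{cpt} is $(\m,\om_\infty(t),p)$. If $t\in S$, then $\m=U_t$ is complete. If $t\notin S$, then $\m$ is a proper open subset of the connected manifold $U_t$, and is incomplete. This proves Theorem \ref{main} for $n\geq4$.

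\section{Construction of the examples for $n=3$}\label{three}

We will choose constants in the order
$$\la_*,\ \ga,\ R_0,\ m,\ \Lambda,\ T_0,\ s_0,$$
with $\la_*,\ga,T_0$ small and the others large, and then take $k$ large. There is also a parameter $\de\in[e^{-2\ga s_0},1]$. Unless stated otherwise, $c$ and $C$ are independent of $T_0$, $s_0$, $k$ and $\de$. We call them \emph{universal} if they are independent of $m$ and $\Lambda$ too.

\subsection{Definition of the approximating flows}

Take coordinates $s\in[s_0,k]$ and $z,\theta\in\R/2\pi\Z$, with $|z|\leq\pi$. Fix smooth even functions $\mu(z),\chi(z)\in[0,1]$ such that $\mu$ vanishes exactly on $\{0\}\cup\{|z|\geq2\}$, while $\chi=1$ for $|z|\leq\frac52$ and $\chi=0$ for $|z|\geq3$. The radius of our tubes is
$$L(s,z)=e^{-\ga s}+\mu(z)+(1-\cos z)e^{s_0-s}+(\de+1+\cos z)e^{s-k}.$$
Then $e^{-\ga s}\leq L\leq7$, $|L_s|\leq L$, and $|\partial_s^i\partial_z^jL|\leq C_{ij}e^{j\ga s}L$.

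To cap off the tubes, let $\psi(y)=1-(1-y)e^{-y/(1-y)}$ for $y\in[0,1)$, and $\psi=1$ on $[1,\infty)$. This function is smooth, with $\psi(0)=0$, $\psi'(0)=2$, $1-\psi\leq\psi'$ and $(\psi')^2\leq-4\psi''$. Define
$$W=\psi\Big(\frac{s-s_0}{L(s_0,z)}\Big)\,\psi\Big(\frac{k-s}{L(k,z)}\Big),\qquad
g(0)=\frac{ds^2}W+e^{2s}dz^2+L^2W\,d\theta^2 .$$
At each end, $|W_s|=2/L$. So, using $\sqrt{s-s_0}$ and $\sqrt{k-s}$ as radial coordinates, $g(0)$ is a smooth metric on $S^2\times S^1$. We call the circles $\{s=s_0\}$ and $\{s=k\}$ the \emph{lower} and \emph{upper axes}, and the components of $\{W<1\}$ the \emph{caps}.

Let $g(t)$ be the resulting Ricci flow. It is invariant under $O(2)$ acting on $\theta$, and under $z\mapsto-z$. Write $\rho=|\partial_\theta|_{g(t)}$. The coordinates $s,z$ and the function $L$ are fixed in time.

Call a point \emph{thin} if $L\leq\la_*$ there, and \emph{thick} otherwise. Fix $\la_*<e^{-8}$ so small that the thin set splits as $\Omega_+\cup\Omega_-$, with $|z|\leq\frac12$ on $\Omega_+$ and $|z|\geq\frac32$ on $\Omega_-$. Then $\Omega_+$ misses the upper cap, $\Omega_-$ misses the lower cap, and thin points of the upper axis have $|z|\geq3.1$.

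We record some properties of $g(0)$. After scaling lengths near a point by $1/L$, the metric has uniformly bounded geometry to all orders, and derivatives of its coefficients in the $z$-direction are $O(e^{(\ga-1)s})$. Thus $L^2\Rm$, $\nabla s$, $e^s\nabla z$, $e^{-s}\partial_z$ and $e^{-\ga s}{\cal L}_{\partial_z}g$ all have $j$th covariant derivatives bounded by $C_jL^{-j}$. Since $|\partial_z\log L|\leq C\de^{-1/2}$ for $|z|\geq2$, we have more precisely
\begin{equation}\label{h0}
|{\cal L}_{\partial_z}g(0)|\leq Ce^{\ga s}\ \text{ for }|z|\leq2,\qquad
|{\cal L}_{\partial_z}g(0)|\leq Ce^{\ga s_0}\ \text{ for }|z|\geq2 .
\end{equation}
The $(s,\theta)$-plane has curvature $-\frac12W_{ss}+O(|W_s|+1)$. The other components of curvature, and $\nabla^2s$, are $O(|W_s|+1)$. Because $W_s^2\leq-4W_{ss}$, we can choose $R_0$ so that $P:=R+R_0$ satisfies
\begin{equation}\label{pinch0}
P\geq1,\qquad|\Ric|\leq CP,\qquad|\nabla^2s|\leq\frac P{4C_*+8}\qquad\text{at }t=0,
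\end{equation}
where $C_*$ is the absolute constant in \eqref{split} below. Finally, $\sqrt W\rho_s=\frac12LW_s+L_sW$ at $t=0$. In a cap this is $\pm1+O(W)$, so
\begin{equation}\label{q0}
\big|\pm1-\sqrt W\rho_s\big|\leq C\rho/L\qquad\text{on }\Omega_\pm\text{ at }t=0 .
\end{equation}

\subsection{\emph{A priori} estimates}

To locate points at later times, we solve the heat equation $\Box=\partial_t-\Delta_{g(t)}=0$ with initial data $s$, $z$ and
$$f_0(s,z)=\chi(z)^Je^{ms}+e^{-ms},\qquad J:=\lceil2m/\ga\rceil .$$
Call the solutions $v$, $\zeta$ and $f$, where $\zeta$ is circle-valued and $v\in[s_0,k]$. The choice of $J$ ensures that $|\partial_s^i\partial_z^jf_0|\leq C_{ij}e^{j\ga s}f_0$. We also solve
$$\partial_tV=\Delta V+\Ric(V),\qquad V(0)=\partial_z,$$
and set
$$h={\cal L}_Vg,\qquad F=\log f,\qquad \la=L(v,\zeta)\geq e^{-\ga v}.$$
By symmetry, $V$ is orthogonal to $\partial_\theta$ and tangent to the axes.

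By \eqref{A1}, $|\nabla v|\leq1$, so $e^{t\pm v}$ are supersolutions. The maximum principle then gives
\begin{equation}\label{grad}
|\nabla v|\leq1,\qquad|\nabla\zeta|\leq e^{t-v},\qquad|V|\leq e^{t+v},\qquad|\nabla F|\leq2m .
\end{equation}
The chain rule yields $|\nabla\la|+|\Box\la|\leq C\la$, and likewise for $f_0(v,\zeta)$. Since $\Box\rho\leq0$ away from the axes, we deduce for $t\leq T_0$ that
\begin{equation}\label{compare}
\rho\leq2\la,\qquad|F-\log f_0(v,\zeta)|\leq1 .
\end{equation}

\begin{lemma}\label{apriori}
The flow exists on $[0,T_0]$, and satisfies:
\begin{compactenum}
\item $|\Rm|\leq\Lambda\la^{-2}$, $\ |\partial_tv|+|\partial_tF|\leq C/\la$, $\ |\partial_t\la|\leq C$ and $|\partial_t\zeta|\leq e^{-v/2}$;
\item $V\zeta\geq\frac12$ and $|Vv|\leq e^{v/4}$;
\item $\partial_tF\geq-C$ everywhere, and $\partial_tF\geq c/\la-C$ on the axes;
\item every point with $\rho\leq c\la$ lies within distance $C\rho$ of an axis;
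\item $\rho(x,t_2)\leq Ce^{-|v(x,t_2)-v(x,t_1)|}$ whenever $t_1\leq t_2$.
\end{compactenum}
\end{lemma}

\begin{proof}
We work on an initial subinterval of $[0,T_0]$ on which
\begin{equation}\label{boot}
|\Rm|\leq\Lambda\la^{-2},\qquad|h|\leq e^{4\ga v},\qquad|V|\geq\tfrac12e^v .
\end{equation}
These hold strictly at $t=0$. We will derive Parts 1 to 5, and show that \eqref{boot} holds strictly throughout the subinterval. As \eqref{boot} bounds the curvature for each fixed $k$, this will prove the lemma.

\emph{Step 1: Pinching.} We have $P\geq1$ and $\Box P=UP$, where
$$U:=2|\Ric|^2/P\geq\tfrac23P-C.$$
The Anderson-Chow inequality \eqref{A3} implies, for any symmetric $2$-tensor $\sigma$, that
\begin{equation}\label{ACU}
2\Rm(\sigma,\sigma)\leq\big(U+CR_0|\Ric|/P\big)|\sigma|^2 .
\end{equation}
So $\Box|\sigma|\leq(U+C|\Ric|/P)|\sigma|$ if $\sigma$ solves the Lichnerowicz heat equation. Taking $\sigma=\Ric$, we find that $y=\max|\Ric|/P$ satisfies $y'\leq Cy^2$. We then take $\sigma=\nabla^2v$ and $\sigma=h$. By \eqref{pinch0}, for small $T_0$ and universal $C$,
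\begin{equation}\label{pinch}
|\Rm|\leq CP,\qquad|\nabla^2v|\leq\frac P{2C_*+4},\qquad\Box|h|\leq(U+C)|h| .
\end{equation}

\emph{Step 2: Derivative estimates.} Given $(x,t)$, put $r=\la(x,t)/\sqrt\Lambda$. On the backward parabolic neighbourhood of $(x,t)$ of size $cr$, cut off at time $0$, the function $\la$ is within a factor $2$ of $\la(x,t)$. Indeed, for as long as this is so, the curvature is at most $4r^{-2}$. Then \eqref{grad} and the usual quadratic barriers show that $v$ and $\zeta$ vary by at most $Cr$ and $Cre^{-v}$, so $\log\la$ varies by at most $Cr\ll1$.

On this neighbourhood we apply Shi's estimates, and linear interior estimates in exponential coordinates. They hold down to $t=0$ by our bounds on the initial data; cf.\ \cite[Chapter 3]{MT}. Each spatial derivative costs a factor $C/r$. In particular, with universal constants,
\begin{equation}\label{shi}
|\nabla\Rm|\leq Cr^{-3},\qquad|\nabla^2v|\leq Cr^{-1}.
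\end{equation}

Call a tensor \emph{tame} if it and each of its space-time derivatives is bounded by $Ce^{N\ga v}$, where $N$ is an absolute constant for each order of derivative. Call it \emph{negligible} if it remains tame when multiplied by $e^v$, and write $\approx$ for equality up to negligible terms. By \eqref{grad} and \eqref{boot}, the tensors $\Rm$, $\nabla v$, $\nabla F$, $h$, $e^{-v}V$ and $\partial_\theta$ are tame, and $\nabla\zeta$ is negligible.

We use only finitely many such bounds, so we can fix $\ga$ with $N\ga\leq\frac15$ in all of them. Since $v\geq s_0$ and $s_0$ is chosen last, every tame quantity below is then at most $e^{v/4}$, and every negligible one is at most $e^{-v/2}$. Part 1 follows, using $\partial_t\la=L_s\Delta v+L_z\Delta\zeta$.

\emph{Step 3: Approximate symmetry.} Let $e_2=V/|V|$ and $\ell=\log|V|$. The symmetric part of $\nabla V$ is $h/2$. Its antisymmetric part annihilates $\partial_\theta$, and so is determined by its contraction with $e_2$. Since $\langle\nabla_XV,e_2\rangle=|V|X\ell$, we obtain $\nabla_Xe_2\approx-\langle X,e_2\rangle\nabla\ell$. By \eqref{A2}, $\Box\ell=|\nabla\ell|^2-|\nabla e_2|^2\approx0$.

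Now $\ell-v$ vanishes initially. Comparing it with $\pm Ce^{Ct+(N\ga-1)v}$ and applying interior estimates gives $\ell\approx v$. This makes the third inequality of \eqref{boot} strict, and shows that
\begin{equation}\label{e2}
\nabla_Xe_2\approx-\langle X,e_2\rangle\nabla v .
\end{equation}
Pairing with $e_2$ gives $e_2v\approx0$, so $Vv$ is tame. The same comparison, applied to $\Box(V\zeta)=-\langle h,\nabla^2\zeta\rangle$, gives $V\zeta\approx1$. This proves Part 2.

Similarly, the barriers $\pm Cfe^{Ct+N\ga v}$ for $Vf$ show that $VF$ is tame. Thus $e_2F\approx0$, and \eqref{e2} gives
\begin{equation}\label{f22}
\nabla^2f(e_2,e_2)/f\approx\langle\nabla v,\nabla F\rangle\leq2m .
\end{equation}
Differentiating \eqref{e2} bounds every component of $\Rm$ that involves $e_2$ by an absolute multiple of $|\nabla^2v|+1$. In dimension three, this means that
\begin{equation}\label{split}
\big|\Ric-\tfrac R2(g-e_2\otimes e_2)\big|\leq C_*(|\nabla^2v|+1).
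\end{equation}
By \eqref{A4}, \eqref{split} and \eqref{pinch},
$$\partial_t\log\rho\leq-\tfrac12P+C_*|\nabla^2v|+C\leq-2|\nabla^2v|+C\leq-|\partial_tv|+C.$$
As $\rho$ is bounded, Part 5 follows.

\emph{Step 4: A weighted supersolution.} Let $\kappa(t)=\frac{m^2}8(2-t/T_0)$, and define
$$\Phi=\Delta f-\frac{|\nabla f|^2}{2f}-B|\nabla v|^2f-\kappa(t)f+K\la^2f ,$$
where $B$ will be universal, and $K$ will depend on $m$.

Write $\Ric=\frac P2(g-e_2\otimes e_2)+E$. Then $|E|\leq C\min(P,|\nabla^2v|+1)$, and hence $|U-P|\leq C|E|$. By \eqref{A1} and \eqref{f22},
\begin{align*}
(\Box-U)\Delta f&\geq-P\,\nabla^2f(e_2,e_2)-C|E|\,|\nabla^2f|\\
&\geq-f\big[(2m+1)P+C(|\nabla^2v|+1)(|\nabla^2F|+4m^2)\big]\\
&\geq-f\big[(2m+1)P+|\nabla^2F|^2+B|\nabla^2v|^2+C(m)\big].
\end{align*}
The constants in the first two lines are universal, so $B$ is too. Again by \eqref{A1}, and since $U\geq0$,
$$(\Box-U)\Big(-\frac{|\nabla f|^2}{2f}-B|\nabla v|^2f\Big)\geq f\big[|\nabla^2F|^2+B|\nabla^2v|^2-16Bm^2\big].$$
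Also $(\Box-U)(K\la^2f)\geq-Cf$, because $U\la^2\leq C\Lambda$. Adding these,
\begin{equation}\label{super}
(\Box-U)\Phi\geq f\Big[\frac{m^2}8U-(2m+1)P+\frac{m^2}{8T_0}-C\Big]\geq Pf,
\end{equation}
provided that $m$ is large and then $T_0$ is small.

Apply \eqref{ACU} to the projection onto a plane. It shows that twice any sectional curvature is at most $U+C$. So \eqref{A4} gives $\Box|\nabla\rho|\leq(U+C)|\nabla\rho|$ where $\nabla\rho\neq0$. Moreover $|\nabla|\nabla\rho||\leq C\rho|\Rm|\leq C\la P$. Hence, for large $C_1$ and small $\ep\in(0,1)$, the function
$$G=\ep e^{-C_1t}|\nabla\rho|f/\la$$
satisfies $(\Box-U)G\leq Pf$ wherever it is positive.

We claim that $\Phi\geq f+G$ at $t=0$. The volume form is then $Le^s\,ds\,dz\,d\theta$, and $f_{ss}=m^2f$, $|f_s|\leq mf$. A direct computation gives
$$\frac{\Phi-f-G}f\geq\frac{m^2}2W-\frac{m^2}4+W_s\frac{f_s}f-\frac{|W_s|}2-2m-C+KL^2$$
with universal $C$. Outside the caps this is positive for large $m$. In a cap, let $L_0$ be the value of $L$ on the adjacent axis at the same $z$. If $L_0\leq\frac1{4m}\leq\la_*$, then $\chi=1$ in the lower cap and $\chi=0$ in the upper cap. In either case $W_sf_s/f\geq\frac m2|W_s|$, and $|W_s|\geq(1-W)/L_0$, so
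$$W_sf_s/f-\tfrac12|W_s|\geq\tfrac m4|W_s|\geq m^2(1-W),$$
which suffices. If instead $L_0>\frac1{4m}$, then $|W_s|\leq8m$ and $L\geq e^{-7}L_0$, so it suffices to take $K$ large. This proves the claim.

By \eqref{super} and the maximum principle, first $\Phi\geq f$ and then $\Phi\geq f+G$ for all time. Since $\partial_tF=\Delta f/f\geq\Phi/f-C$, and $|\nabla\rho|=1$ on the axes, Part 3 follows.

\emph{Step 5: Improving the bound for $h$.} Put $\eta=\ga/m$. By concavity, $\Phi^\eta P^{1-\eta}$ is a supersolution of $\Box-U$. At $t=0$ it is at least $e^{\ga s}$ wherever $\chi=1$. Step 2 gives $\Phi\leq Cf\la^{-2}$, and $f\leq Ce^{mv}$. Thus \eqref{h0} and \eqref{pinch} imply
$$|h|\leq C\big(\Phi^\eta P^{1-\eta}+e^{\ga s_0}P\big)\leq Ce^{\ga v}\la^{-2}\leq Ce^{3\ga v}<e^{4\ga v}.$$

\emph{Step 6: Controlling the slope of $\rho$.} Away from the axes, complete $e_2$ and $e_3=\partial_\theta/\rho$ to a continuous orthonormal frame with $e_1=\sqrt W\partial_s$ at $t=0$. Let $u=\log\rho$, and let a subscript $1$ denote differentiation along $e_1$. The function $\rho_1$ extends to a smooth tame function, because up to sign it is $\frac12\langle*d(\rho^2d\theta),e_2\rangle$. It equals $1$ on the lower axis and $-1$ on the upper axis. On $\Omega_\pm$, set
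$$q=(\pm1-\rho_1)/\rho .$$
We claim that $|q|\leq A/\la$ for a universal $A$.

On $\{L\geq\la_*/2\}$, Part 1 gives $\la\geq\la_*/4$. By Step 2, if $T_0$ is small then $g$, $\Rm$, $\rho_1$ and $\nabla\rho_1$ stay as close as we like to their initial values on this set. So Part 4 holds there, and so do the bounds $|\Rm|\leq C\la^{-2}$ and (within $\Omega_\pm$) $|q|\leq C/\la$, with universal $C$. Together with \eqref{q0}, this proves the claim on the parabolic boundary of $\Omega_\pm$.

Suppose that $|q|$ first reaches the barrier $\frac A2e^{Ct}/\la\leq A/\la$ at an interior point. For $A$ and $C$ large, the barrier exceeds $1$, and $\Box$ applied to it exceeds $2$. If $\rho\leq cr$ at this point, then $|\rho_1\mp1|\leq\frac12$. The Hessian of $\rho$ on $e_3^\perp$ is $O(\rho r^{-2})$, so the geodesic in the direction $-\nabla\rho$ reaches an axis within distance $3\rho$. There $\rho_1=\pm1$, with the same sign, and $\nabla\rho_1=0$ by symmetry. Taylor's theorem gives $1\leq|q|\leq C\rho e^{N\ga v}$. So in every case $1/\rho\leq Ce^{N\ga v}$, and $e_1$, $e_3$ and $\nabla u$ obey tame bounds at our point.

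From \eqref{e2} and the identity $\nabla_Xe_3=-\langle X,e_3\rangle\nabla u$, we find there that $e_2u\approx0$ and
\begin{gather*}
\nabla e_1\approx v_1\,e_2\otimes e_2+u_1\,e_3\otimes e_3,\\
\nabla^2u(e_2,e_2)\approx u_1v_1,\qquad\nabla^2u(e_3,e_3)\approx u_1^2 .
\end{gather*}
Since $\Box u=0$ and $|e_1|=1$, it follows that
$$\Box u_1\approx u_1|\nabla e_1|^2-2\langle\nabla^2u,\nabla e_1\rangle\approx-(u_1^2+v_1^2)u_1,\qquad\Box\rho^{-1}\approx-u_1^2\rho^{-1}.$$
Now $q=\pm\rho^{-1}-u_1$, so $\Box q\approx-u_1^2q+v_1^2u_1$. Hence $\Box|q|\leq-u_1^2+|u_1|+1\leq2$, a contradiction. This proves the claim. The geodesic argument above then proves Part 4 on $\Omega_\pm$.

\emph{Step 7: Improving the curvature bound.} All constants in this step are universal. Suppose $|\Rm|=\Lambda\la^{-2}=r^{-2}$ at $(x,t)$. For large $\Lambda$, Step 6 shows that $L(x)<\la_*/2$, so $B_{g(t)}(x,cr)\subset\Omega_\pm$. By \eqref{shi} and \eqref{split}, the curvature $K_{13}$ of the plane $e_2^\perp$ has one sign on this ball, and has size comparable to $r^{-2}$.

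Follow $\pm e_1$ for distance $cr/2$, starting at or very near $x$ but off the axes. Along this curve,
\begin{equation}\label{slope}
|\rho'-1|\leq A\rho/\la,
\end{equation}
so the curve does not reach an axis. Also $\rho''/\rho\approx-K_{13}$ by \eqref{e2} and \eqref{A4}. Let $\bar\rho$ be the maximum of $\rho$ on the curve. For small $c$, $\rho$ differs from an affine function by at most $\bar\rho/10$, so its mean is at least $\bar\rho/3$. Therefore $\rho'$ changes by at least $c'\bar\rho/r$. By \eqref{slope}, it changes by at most $4A\bar\rho/\la(x,t)$. Hence $\sqrt\Lambda\leq4A/c'$, which is false for large $\Lambda$. All three inequalities in \eqref{boot} are thus strict.
\end{proof}

\subsection{The motion of the axes}

By Part 1 of Lemma \ref{apriori} and our choices of $T_0$ and $s_0$, we have $|\zeta-z|\leq\frac1{100}$ everywhere. Moreover, thick points satisfy $\la\geq\la_*/2$ and $|v-s|\leq1$ for all time.

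Let $x_0$ be the point of the lower axis with $z=0$. By symmetry, $\zeta(x_0,t)=0$. Integrating Part 2 along the lower axis shows that each of its points $y$ satisfies
\begin{equation}\label{lip}
\big|e^{-v(y,t)/4}-e^{-v(x_0,t)/4}\big|\leq2|\zeta(y,t)| .
\end{equation}

\begin{lemma}\label{axes}
Let $\sigma\in[0,T_0/2]$. There are parameters $\de=\de_k$, and a time $T\in[ce^{-\ga s_0},Ce^{-\ga s_0}]$, such that along a subsequence $k\to\infty$:
\begin{compactenum}
\item $v(x_0,\cdot)$ stays bounded on $[0,t]$ for each $t<T$, and tends to infinity uniformly on $[T,T_0]$;
\item the minimum of $v(\cdot,t)$ over the upper axis tends to infinity uniformly for $t\leq T+\sigma$, and stays bounded for each $t>T+\sigma$.
\end{compactenum}
\end{lemma}

\begin{proof}
At $x_0$ we have $F=mv+O(1)$ by \eqref{compare}, and $\la\leq2e^{-\ga v}$ while $v\leq2k/3$. In that range, Parts 1 and 3 of Lemma \ref{apriori} give
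$$-C\leq\partial_te^{-\ga F/m}\leq-c .$$
So $F(x_0,\cdot)$ first reaches $mk/2$ at a time $\tau_k\in[ce^{-\ga s_0},Ce^{-\ga s_0}]$. The crossing is transversal, so $\tau_k$ depends continuously on $\de$. Before $\tau_k$ we have $e^{-\ga v}\geq c(\tau_k-t)$, and afterwards $v\geq k/2-C$.

At thin points of the upper axis, $|\zeta|\geq3$ and so $F=-mv+O(1)$. By Part 3, $v$ can never increase by more than $C$ at such a point. Let $M_k(t)$ be the minimum in the statement. If $\de=1$, the upper axis is thick, and $M_k\geq k-1$. If $\de=e^{-2\ga s_0}$, consider its point with $z=\pi$, where $\zeta\equiv\pi$. By Part 3, $v$ falls to $k/4$ at that point within time
$$C\int_{k/4}^k\big(e^{-\ga s}+\de e^{s-k}\big)\,ds\leq Ce^{-2\ga s_0}+o(1)<\tau_k ,$$
so $M_k(\tau_k+\sigma)\leq k/4+C$. By continuity, we can choose $\de_k$ with $M_k(\tau_k+\sigma)=k/2$.

Then $M_k\geq k/2-C$ up to time $\tau_k+\sigma$. A point attaining the minimum at that time is thin. While $2s_0\leq v\leq2k/3$, it has $\la\leq Ce^{-\ga v}$, and hence $\partial_te^{\ga F/m}\geq c$. So at later times $t$, its value of $v$ is bounded in terms of $s_0$ and $t-\tau_k-\sigma$.

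Pass to a subsequence with $\tau_k\to T$. Both assertions follow, including at the times $T$ and $T+\sigma$, because $|\partial_te^{-\ga v}|\leq C$.
\end{proof}

\subsection{A proof of Theorem \ref{main} for $n=3$}

From now on $s_0$ is fixed, the flows $g_k(t)$ are those of Lemma \ref{axes}, and `bounded' means bounded independently of $k$.

\begin{lemma}\label{trap}
Suppose $v(x,t_0)\leq C_0$, where either $t_0\in[T,T+\sigma]$, or else $t_0=0$ and $|z(x)|\geq3$. Then $v(x,\cdot)$ is bounded on $[0,T_0]$ in terms of $C_0$.
\end{lemma}

\begin{proof}
Choose $H$ large in terms of $C_0$. Since $v\leq k$, we may assume that $k$ is large in terms of $H$. Suppose that $v(x,t_1)=H$.

First let $t_1<t_0$. By Parts 5 and 4 of Lemma \ref{apriori}, at time $t_0$ the point $x$ is within $Ce^{C_0-H}$ of a point $y$ on an axis. This is the lower axis, by Lemma \ref{axes}. If $|z(x)|\leq2$, then $F=mv+O(1)$ at $x$ for all time, and the fall of $v$ from $H$ to $C_0$ contradicts Part 3. If $|z(x)|>2$, then $y$ is thick. So $\la(x,\cdot)\geq\la_*/4$ for all time, and the fall contradicts Part 1. Thus this case does not occur.

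Now let $t_1>t_0$. Then $\rho(x,t_1)\leq Ce^{C_0-H}\ll e^{-\ga H}$. So at time $t_1$, the point $x$ is within distance $1$ of a point $y$ on an axis. As $|v(y,t_1)-H|\leq1$, the point $y$ is thin. If it were on the upper axis, we would have $|\zeta(x,t_1)|\geq3$ and $F(x,t_1)\leq1-mH$. Since $F(x,t_0)\geq-1-mC_0$, this would contradict Part 3.

So $y$ is on the lower axis, and $|\zeta(x,\cdot)|\leq1$ for all time. In particular $|z(x)|<3$, so $t_1\geq T$. By \eqref{lip} and Lemma \ref{axes}, $|\zeta(y,t_1)|\geq\frac13e^{-H/4}$. On any interval $[t_1,t_2]$ during which $v(x,\cdot)\geq H$, we deduce from \eqref{grad} and Part 1 that
$$|\zeta(x,t)|\geq\tfrac13e^{-H/4}-Ce^{-H}-e^{-H/2}\geq\tfrac14e^{-H/4}.$$
There $\la\geq\mu(\zeta)\geq c(H)$, so $\partial_tv\leq C(H)$. This bounds $v(x,\cdot)$.
\end{proof}

Let $p$ be the point of the lower axis with $z=\pi$, and take any $t_0\in[T,T+\sigma]$ as the base time. The point $p$ has a thick neighbourhood of definite size, so (ii) holds. At all times,
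$$v\leq s_0+1+d_{g_k(t)}(p,\cdot),\qquad|\Rm|\leq\Lambda e^{2\ga v}.$$
This gives (iii), and with Lemma \ref{trap} it gives (i). We pass to a limit, and use Lemma \ref{crit} to find its complete times in $(0,T_0)$.

\emph{Suppose $t\in[T,T+\sigma]$.} By Lemma \ref{trap}, the curvature on $B_{g_k(t)}(p,r)$ is bounded throughout $[0,T_0]$. So this ball has bounded $g_k(t_0)$-diameter, and the limit is complete at time $t$.

\emph{Suppose $t<T$.} We claim that $\la$ is bounded away from zero on the lower axis during $[0,t]$. This is clear at thick points. At a thin point, \eqref{lip} and Lemma \ref{axes} bound $v$ when $|\zeta|$ is small, and otherwise $\la\geq\mu(\zeta)$ is bounded below. Thus the curvature along the lower axis is bounded, and so is its length at time $t$. Hence $d_{g_k(t)}(p,x_0)$ is bounded, whereas $d_{g_k(t_0)}(p,x_0)\to\infty$. The limit is incomplete at time $t$.

\emph{Suppose $t>T+\sigma$.} Choose $y_k$ on the upper axis with $v(y_k,t)$ bounded. These points are thin. The curvature is bounded near them, so there are points $y_k'$ within $g_k(t)$-distance $1$ at which $\rho$ is bounded away from zero. Then $|z(y_k')|\geq3$, and $s(y_k')$ is bounded by Part 5 of Lemma \ref{apriori}. Join $p$ to $y'_k$ within $\{|z|\geq3\}$ by a path of bounded $g_k(0)$-length. By Lemma \ref{trap}, the curvature along this path stays bounded, and so does its length. Hence $d_{g_k(t)}(p,y_k)$ is bounded, whereas $d_{g_k(t_0)}(p,y_k)\to\infty$ by Lemma \ref{axes}. The limit is incomplete at time $t$.

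The set of complete times is therefore $[T,T+\sigma]$. Finally, let $S$ have endpoints $t_-\leq0\leq t_+$ in $[a,b]$. Choose $\eta>0$ so that $\eta(b-a)$ is less than the lower bound for $T$ in Lemma \ref{axes}, and take $\sigma=\eta(t_+-t_-)$. The flows
$$\eta^{-1}g_k\big(T+\eta(t-t_-)\big),\qquad t\in(a,b),$$
then have all the properties claimed in Theorem \ref{main}.

\appendix

\section{Evolution equations}\label{app}

Let $g(t)$ solve $\partial_tg=-2\Ric$, and write $\Box=\partial_t-\Delta$. Inequalities for norms are meant where the norm is nonzero. If $\Box w=0$, then
\begin{equation}\label{A1}
\begin{gathered}
\Box|\nabla w|^2=-2|\nabla^2w|^2,\qquad\Box|\nabla w|\leq0,\qquad\Box\Delta w=2\langle\Ric,\nabla^2w\rangle,\\
\Box\big(|\nabla w|^2/w\big)=-2w|\nabla^2\log w|^2\quad\text{if }w>0 .
\end{gathered}
\end{equation}
The gradient of $w$ solves $\partial_tV=\Delta V+\Ric(V)$. Any solution $V$ of that equation satisfies
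\begin{equation}\label{A2}
\Box|V|^2=-2|\nabla V|^2,\qquad\Box|V|\leq0,\qquad\Box(Vw)=-\langle{\cal L}_Vg,\nabla^2w\rangle .
\end{equation}
The tensors ${\cal L}_Vg$, $\nabla^2w$ and $\Ric$ solve the Lichnerowicz heat equation; see for example \cite{Br2}. A solution $\sigma$ of that equation obeys $\Box|\sigma|\leq2\Rm(\sigma,\sigma)/|\sigma|$, where $\Rm(\sigma,\sigma)=R_{ikjl}\sigma^{ij}\sigma^{kl}$ and $\Rm(g,g)=R$. Anderson and Chow \cite[Sections 3 and 4]{AC} proved that, for every metric in dimension three and every symmetric $2$-tensor $\sigma$,
\begin{equation}\label{A3}
R\cdot\Rm(\sigma,\sigma)\leq|\Ric|^2|\sigma|^2 .
\end{equation}

Suppose finally that $g(t)$ is a warped product $g_\Sigma(t)+\rho^2d\theta^2$ over a surface, and put $e_3=\partial_\theta/\rho$. Let $K(X,e_3)$ be the sectional curvature of the plane spanned by $X$ and $e_3$. Then, for unit vectors $X\perp e_3$,
\begin{equation}\label{A4}
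\begin{gathered}
\partial_t\log\rho=\Delta\log\rho=-\Ric(e_3,e_3),\qquad\nabla^2\rho(X,X)=-K(X,e_3)\rho,\\
\Box|\nabla\rho|\leq2K(\nabla\rho,e_3)|\nabla\rho| .
\end{gathered}
\end{equation}
The last inequality is the Bochner formula for the $2$-form $\frac12d(\rho^2d\theta)$. This form has norm $|\nabla\rho|$, is smooth across the axes, and solves the Hodge heat equation because $\partial_\theta$ is a time-independent Killing field.

\end{document}
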